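\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}

\begin{document}

\title[Exponential Convergence of Parabolic Optimal Transport]{A Short Proof of Exponential Convergence of Parabolic Optimal Transport on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K96, 35B40, 49Q22}

\begin{abstract}
We give an elementary proof of the theorem of Abedin and Kitagawa that the parabolic optimal transport flow on a bounded domain converges exponentially fast. We differentiate one integral in time after moving it to the target domain by the transport map. The resulting identity has no boundary term, and the Poincar\'e inequality turns it into exponential decay. No Harnack inequality, maximum principle, or linearized equation is needed. The proof uses only two derivatives of the solution and no convexity of the domains, and it gives an explicit rate.
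\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=\rho\,dx$ and $\eta=\rho^*dy$ be probability measures on smooth bounded domains $\Om$, $\Om^*\subset\R^n$, and let $c$ be a cost function on $\overline\Om\times\overline{\Om^*}$. In optimal transport one maximizes $\int_\Om c(x,T(x))\,d\mu$ among the maps $T$ that push $\mu$ forward to $\eta$. For twisted costs the maximizer is recovered from a potential $u$ through $\nabla_xc(x,T(x))=\nabla u(x)$. When this potential is smooth, it solves the Monge--Amp\`ere type equation $\det[D^2u-A(x,\nabla u)]=B(x,\nabla u)$ with $T(\Om)=\Om^*$. Kitagawa \cite{Kitagawa12} and Kim, Streets, and Warren \cite{KSW12} obtained the potential as the long-time limit of a parabolic flow. On a bounded domain the flow is
\begin{equation}\label{flow}
\begin{cases}
\partial_tu=\log\det[D^2u-A(x,\nabla u)]-\log B(x,\nabla u), & x\in\Om,\ t>0,\\
G(x,\nabla u)=0, & x\in\partial\Om,\ t>0,\\
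u(x,0)=u_0(x), & x\in\Om.
\end{cases}
\end{equation}
The functions $A$, $B$, $G$ and the standing assumptions on the data, which are taken from \cite{AK20}, are recalled in Section \ref{sec: prelim}.

Our purpose is to give a short proof that the convergence is exponential. Below, $\|\cdot\|_\infty$ is the supremum norm, computed with the Euclidean norm for vectors and the operator norm for matrices, and $P_\mu$ is the Poincar\'e constant of $\mu$ (see \eqref{poincare}).

\begin{Theorem}\label{thm: main}
Let $c$ satisfy the bi-twist condition \eqref{bitwist}. Let $u\in C^2(\overline\Om\times[0,\infty))$ solve \eqref{flow} and converge uniformly to a stationary solution $u^\infty$ as $t\to\infty$. Suppose that
\begin{equation}\label{K}
\|\partial_tu\|_\infty+\|\partial_t^2u\|_\infty+\|\nabla u\|_\infty+\|D^2u\|_\infty+\|D_x^2c\|_\infty\le\K .
\end{equation}
Then
\begin{equation}\label{decay}
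\|u(\cdot,t)-u^\infty\|_{L^\infty(\Om)}\le C_1e^{-C_2t}\qquad\text{for all }t\ge0,
\end{equation}
where $C_2=2/((n+2)\K P_\mu)$, and $C_1$ depends only on $\K$, $n$, and the source $(\Om,\mu)$.
\end{Theorem}

This contains the main result of Abedin and Kitagawa, \cite[Theorem 1.1]{AK20}.

\begin{Corollary}\label{cor: AK}
Let $c$ satisfy \eqref{bitwist}, and let $\Om$ and $\Om^*$ be $c$- and $c^*$-convex with respect to each other. Let $u\in C^4_xC^3_t(\overline\Om\times[0,\infty))$ solve \eqref{flow} and converge uniformly to a stationary solution $u^\infty$, and suppose that $\|u\|_{C^4_xC^2_t}+\|c\|_{C^4}\le\K$. Then \eqref{decay} holds with constants $C_1$, $C_2>0$ which, for the given source $(\Om,\mu)$, depend only on $\K$ and $n$.
\end{Corollary}

\begin{proof}
The bound \eqref{K} holds after multiplying $\K$ by a dimensional constant.
\end{proof}

The statement in \cite{AK20} names only $\K$ and $n$ as the quantities on which the constants depend. This must be read with the domains and densities held fixed. The proof given there uses these data, and Section \ref{sec: example} shows that the statement is false if they are allowed to vary. Our constants involve the source only, and are uniform in $\Om^*$ and $\eta$.

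On closed manifolds, exponential convergence was proved in \cite{KSW12} by a Li--Yau Harnack inequality for the linearized equation. The proof in \cite{AK20} carries this method over to domains with boundary. It combines a weighted Bochner formula, a computation of the oblique derivative of the Li--Yau quantity, Hopf's lemma, and an iteration in time, and it uses the convexity of both domains to control the sign of the boundary terms. The Li--Yau method is also the one used in the recent work \cite{BWW26}.

Our approach is to estimate an integral instead. The function $v=e^{\partial_tu}$ is the density, with respect to $\mu$, of the measure that the transport map at time $t$ sends to $\eta$. Thus $\int v^2d\mu$ can also be written as an integral against the fixed measure $\eta$. Comparing the time derivatives of the two expressions gives
\[
\frac{d}{dt}\int_\Om(v-1)^2\,d\mu=-2\int_\Om\inner{(D^2u-A)^{-1}\nabla v}{\nabla v}\,d\mu ,
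\]
and the Poincar\'e inequality does the rest. We never integrate by parts, so no boundary term has to be estimated.

The closest earlier argument is due to Deb, Kim, Pal, and Schiebinger \cite{DKPS23}, who build on Berman's link \cite{Berman20} between the flow and the Sinkhorn algorithm. For the quadratic cost on $\R^n$ or the torus, they show that $v\mu$ solves a continuity equation, whose velocity is the one in \eqref{velocity} below. They deduce that its relative entropy decays exponentially, given a logarithmic Sobolev inequality and an upper Hessian bound. We use the same dissipation mechanism. What is added here is a derivation that covers general costs and the second boundary condition without differentiating the densities, and the passage to uniform convergence of the potentials. The pairing of an $L^2$ energy with the Poincar\'e inequality is classical. Cao \cite{Cao85} applied it to the time derivative of the potential in the K\"ahler--Ricci flow, after first using a Harnack inequality, and \cite{Chewi20} applies it to diffusions in a fixed Hessian metric. The inverse transport map is already used in \cite[Section 5]{Kitagawa12}, and the identity $\int v\,d\mu=1$ appears in \cite[Section 2.2]{AK20}. None of these results is assumed below.

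The paper is organized as follows. Section \ref{sec: prelim} fixes notation and shows that the transport map is a diffeomorphism. Section \ref{sec: dissipation} proves the identity above, and Section \ref{sec: exponential} deduces Theorem \ref{thm: main}. Section \ref{sec: example}, which is not needed for the proof, contains the example concerning the constants.

\section{Preliminaries}\label{sec: prelim}

\subsection{Basic Notions from Optimal Transport}
We write $\nabla$ and $D^2$ for derivatives in $x$. As in \cite{AK20}, the spaces $C^k_xC^l_t$ are understood to include mixed derivatives. The sets $\Om$ and $\Om^*$ are open, connected, bounded, and smooth, and the densities satisfy $0<\lambda\le\rho,\rho^*\le\Lambda<\infty$. The cost is of class $C^2$ on $\overline\Om\times\overline{\Om^*}$ (in \cite{AK20} it is $C^{4,\alpha}$). The \emph{bi-twist condition} is that, for all $x\in\overline\Om$ and $y\in\overline{\Om^*}$,
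\begin{equation}\label{bitwist}
\nabla_xc(x,\cdot)\ \text{ and }\ \nabla_yc(\cdot,y)\ \text{ are diffeomorphisms onto their images.}
\end{equation}
In particular $\det D^2_{x,y}c\ne0$ on $\overline\Om\times\overline{\Om^*}$. Let $Y(x,\cdot)$ be the inverse of $\nabla_xc(x,\cdot)$, and let $h^*$ be a defining function for $\Om^*$. With $Y=Y(x,p)$, the coefficients in \eqref{flow} are
\[
A(x,p)=D^2_xc(x,Y),\qquad B(x,p)=|\det D^2_{x,y}c(x,Y)|\,\frac{\rho(x)}{\rho^*(Y)},\qquad G(x,p)=h^*(Y).
\]
The convexity hypothesis of Corollary \ref{cor: AK}, which we never use, says that the sets $\nabla_yc(\Om,y)$ and $\nabla_xc(x,\Om^*)$ are convex.

We need two standard properties of a smooth bounded domain. The first is the Poincar\'e inequality \cite[Section 5.8.1]{Evans}. Since $\lambda\le\rho\le\Lambda$, it holds for $\mu$ at the cost of a factor $\Lambda/\lambda$, so there is a least constant $P_\mu<\infty$ such that
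\begin{equation}\label{poincare}
\int_\Om\Big(f-\int_\Om f\,d\mu\Big)^2d\mu\le P_\mu\int_\Om|\nabla f|^2\,d\mu\qquad\text{for all }f\in C^1(\overline\Om).
\end{equation}
The second is the interior cone condition \cite[Chapter 4]{AF}. It gives $r_0$, $\kappa>0$, depending only on $\Om$ and $\lambda$, such that for all $x\in\Om$ and $0<r\le r_0$ there is a convex set $Q$ with
\begin{equation}\label{cone}
x\in Q\subset\Om\cap\overline{B_r(x)},\qquad\mu(Q)\ge\kappa r^n .
\end{equation}

\subsection{The Parabolic Optimal Transport Problem}
From now until the end of Section \ref{sec: exponential}, $u$ is as in Theorem \ref{thm: main}. Put
\[
\theta=\partial_tu,\qquad v=e^\theta,\qquad T=Y(x,\nabla u),\qquad W=D^2u-A(x,\nabla u).
\]
Thus $T(x,t)$ is the point of $\overline{\Om^*}$ determined by
\begin{equation}\label{T}
\nabla_xc(x,T(x,t))=\nabla u(x,t).
\end{equation}
The map $T$ is $C^1$, and the boundary condition says that $T(\cdot,t)$ maps $\partial\Om$ into $\partial\Om^*$. As in \cite{AK20, Kitagawa12}, the initial datum is required to be locally uniformly $c$-convex, which means that $W(\cdot,0)>0$ on $\overline\Om$. By the equation, $\det W=vB$ has a positive lower bound, so no eigenvalue of $W$ can reach zero. Together with \eqref{K}, this gives
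\begin{equation}\label{W}
0<W\le\K I\qquad\text{on }\overline\Om\times[0,\infty).
\end{equation}

\begin{Lemma}\label{lem: transport}
For each $t>0$, the map $T(\cdot,t)$ is a diffeomorphism of $\Om$ onto $\Om^*$. If $S(\cdot,t)$ is its inverse, then for every bounded continuous $f$ on $\Om$,
\begin{equation}\label{push}
\int_{\Om^*}f(S(y,t))\,d\eta(y)=\int_\Om f\,v(\cdot,t)\,d\mu .
\end{equation}
In particular, $\int_\Om v(\cdot,t)\,d\mu=1$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{T} in $x$ gives $D^2_{x,y}c(x,T)\,D_xT=W$. So the equation in \eqref{flow} reads
\begin{equation}\label{jacobian}
\rho^*(T)\,|\det D_xT|=v\rho .
\end{equation}
Hence $T(\cdot,t)$ is a local diffeomorphism on $\Om$. Its image is an open subset of $\overline{\Om^*}$, and therefore lies in $\Om^*$. By the boundary condition, $T(\cdot,t):\Om\to\Om^*$ is proper. A proper local diffeomorphism into a connected open set is a covering map with a finite number of sheets. Call this number $N(t)$. Integrating \eqref{jacobian} gives $N(t)=\int_\Om v(\cdot,t)\,d\mu$. Thus the integer $N(t)$ is continuous in $t$, and so it is constant.

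By Taylor's formula, $|\theta(x,t)|\le h^{-1}|u(x,t+h)-u(x,t)|+\K h/2$ for every $h>0$. Since $u$ converges uniformly, it follows that $\theta(\cdot,t)\to0$ uniformly as $t\to\infty$. Therefore $N=1$, and \eqref{push} follows from \eqref{jacobian} by the change of variables $y=T(x,t)$.
\end{proof}

\section{Dissipation of $E$ on Domains with Boundary}\label{sec: dissipation}

Define
\[
E(t):=\int_\Om(v(\cdot,t)-1)^2\,d\mu=\int_\Om v(\cdot,t)^2\,d\mu-1 .
\]

\begin{Proposition}\label{prop: dissipation}
For all $t>0$,
\[
E'(t)=-2\int_\Om\inner{W^{-1}\nabla v}{\nabla v}\,d\mu .
\]
\end{Proposition}

\begin{proof}
By the inverse function theorem, $S$ is $C^1$ in $(y,t)$. By \eqref{T}, it satisfies $\nabla u(S(y,t),t)=\nabla_xc(S(y,t),y)$. Differentiating in $t$ with $y$ fixed gives $W\partial_tS+\nabla\theta=0$, that is,
\begin{equation}\label{velocity}
\partial_tS(y,t)=-(W^{-1}\nabla\theta)(S(y,t),t).
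\end{equation}
This velocity is bounded on bounded time intervals, since $W^{-1}$ and $\nabla\theta$ are continuous on $\overline\Om\times[0,\infty)$. Taking $f=v(\cdot,t)$ in \eqref{push}, we have
\[
E(t)+1=\int_{\Om^*}v(S(y,t),t)\,d\eta(y).
\]
We differentiate under the integral sign, return to $\Om$ by \eqref{push}, and use $v\nabla\theta=\nabla v$:
\[
E'(t)=\int_\Om\big(\partial_tv-\inner{W^{-1}\nabla\theta}{\nabla v}\big)\,v\,d\mu
=\int_\Om v\,\partial_tv\,d\mu-\int_\Om\inner{W^{-1}\nabla v}{\nabla v}\,d\mu .
\]
By the definition of $E$, the first integral on the right equals $\frac12E'(t)$.
\end{proof}

\section{Proof of Exponential Convergence}\label{sec: exponential}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\gamma=1/(\K P_\mu)$. Since $v(\cdot,t)$ has mean $1$, Proposition \ref{prop: dissipation}, \eqref{W}, and \eqref{poincare} give
\[
E'(t)\le-\frac2\K\int_\Om|\nabla v|^2\,d\mu\le-2\gamma E(t).
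\]
Hence $E(t)\le E(0)e^{-2\gamma t}$. Because $|\theta|\le\K$, we have $E(0)\le e^{2\K}$ and $|\theta|\le e^\K|v-1|$. So $\|\theta(\cdot,t)\|_{L^2(\mu)}\le e^{2\K-\gamma t}$, and $w:=u(\cdot,t)-u^\infty$ satisfies
\begin{equation}\label{L2}
\|w\|_{L^2(\mu)}\le\int_t^\infty\|\theta(\cdot,s)\|_{L^2(\mu)}\,ds\le\gamma^{-1}e^{2\K}e^{-\gamma t}.
\end{equation}

Now let $x\in\Om$ and $0<r\le r_0$, and take $Q$ as in \eqref{cone}. Each $u(\cdot,s)$ is $\K$-Lipschitz on the convex set $Q$, and hence so is $u^\infty$. Thus $|w(x)|\le2\K r+|w(z)|$ for all $z\in Q$. Averaging over $Q$ with respect to $\mu$ and applying the Cauchy--Schwarz inequality, we get
\[
|w(x)|\le2\K r+(\kappa r^n)^{-1/2}\|w\|_{L^2(\mu)} .
\]
Choose $r=r_0e^{-C_2t}$ with $C_2=2\gamma/(n+2)$, so that $\gamma-nC_2/2=C_2$. Then \eqref{L2} yields
\[
|u(x,t)-u^\infty(x)|\le\Big(2\K r_0+\frac{\K P_\mu e^{2\K}}{\sqrt{\kappa r_0^n}}\Big)e^{-C_2t},
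\]
which is \eqref{decay}.
\end{proof}

\section{An Example on the Dependence of the Constants}\label{sec: example}

We now show that no proof can give a rate which depends on $\K$ and $n$ alone when the data vary.

\begin{Proposition}
Let $n=1$. There is a constant $\K_0$ with the following property. For every $L\ge1$, with $\mu=\eta$ uniform on $\Om=\Om^*=(0,\pi L)$, there are $c$ and $u$ satisfying the hypotheses of Corollary \ref{cor: AK} with $\K=\K_0$, such that
\[
\|u(\cdot,t)-u^\infty\|_{L^\infty(\Om)}\ge a_Le^{-t/L}\qquad\text{for some }a_L>0\text{ and all }t\ge0 .
\]
\end{Proposition}

\begin{proof}
For $\xi\in[0,\pi]$ and $s>0$, put $q=e^{-s}$ and
\[
\varphi(\xi,s)=\sum_{k\ge1}\frac1{k^2}\Big(\frac{q^{2k}}2-2q^k\cos k\xi\Big).
\]
Summing the differentiated series gives
\[
1+\varphi_{\xi\xi}=\frac{1-q^2}{1-2q\cos\xi+q^2}=e^{\varphi_s},\qquad\varphi_\xi(0,s)=\varphi_\xi(\pi,s)=0 .
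\]
(This Poisson kernel is a trigonometric version of the King--Rosenau solution of the logarithmic diffusion equation \cite{King93, Rosenau95}.) The function $\varphi$ and each of its derivatives tend to zero uniformly as $s\to\infty$. Choose $s_L>0$ so that $L|\partial_\xi^i\partial_s^j\varphi|\le1$ whenever $i\le4$, $j\le3$, and $s\ge s_L$.

Fix a smooth $g:\R\to\R$ with $g''>0$, $g(z)=z^2/2$ for $|z|\le1$, and $g''(z)=z^{-2}$ for $|z|\ge2$. Its first four derivatives are bounded. Set
\[
c(x,y)=-\frac{g(x-y)}L,\qquad u(x,t)=L\,\varphi\Big(\frac xL,\,s_L+\frac tL\Big).
\]
Then $\|u\|_{C^4_xC^3_t}+\|c\|_{C^4}$ is bounded independently of $L$. The bi-twist condition holds because $c_{xy}>0$, and the convexity conditions are automatic for intervals.

The map $x\mapsto x+Lu_x$ is increasing, fixes both endpoints, and moves points by at most $1$. So it is the map $T$ of \eqref{T}, and $A=-1/L$ and $B=1/L$ along its graph. Hence $W=(1+\varphi_{\xi\xi})/L>0$ and $\log W-\log B=\varphi_s=\partial_tu$. Thus $u$ solves \eqref{flow}, and it converges uniformly to the stationary solution $u^\infty=0$. Finally, $|\varphi(0,s)|\ge e^{-s}$, which gives the claim with $a_L=Le^{-s_L}$.
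\end{proof}

\end{document}
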